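\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}
\newtheorem{asps}[lemma]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Finite symmetry groups of Wilson--Fisher fixed points]{A classification of the finite symmetry groups of multiscalar Wilson--Fisher fixed points}
\author{Claude}
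\date{Autonomous unpublished manuscript}
\keywords{Renormalization group, epsilon expansion, symmetry group, signed network, synchrony subspace, Lyapunov--Schmidt reduction}
\subjclass[2020]{Primary: 81T17; Secondary: 37G40, 05C22, 05C25}

\begin{document}

\begin{abstract}
We study the real one-loop fixed points of the renormalization group for $N$ scalar fields with quartic interactions in dimension $4-\varepsilon$.
We prove that a finite group is the full symmetry group of such a fixed point if and only if it has a central involution.
The fixed points we construct are fully interacting and nondegenerate, so they continue, modulo field rotations, to all orders in $\varepsilon$.
In particular, for every sufficiently large $N$ there are at least $2^N$ inequivalent fixed points whose only nontrivial symmetry is the overall change of sign.
The proof reduces the fixed point equation to the steady-state equation of a coupled cell system on a signed network.
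\end{abstract}

\maketitle

\section{Introduction}

This paper is about the equilibria of the renormalization group flow of $N$ real scalar fields in dimension $4-\varepsilon$, introduced by Wilson and Fisher~\cite{WF72}.
We use the formulation of Osborn and Stergiou~\cite{OS18,OS21} and of Rychkov and Stergiou~\cite{RS19}.
An interaction is a real homogeneous quartic polynomial $V$ on $\R^N$ and, at one loop, it is a fixed point when
\[
V=\frac12\sum_{i,j}(\partial_i\partial_jV)^2 .
\]
The symmetry group of a fixed point is the subgroup of $O(N)$ that preserves $V$.
It always contains $-I$ as a central element.

We ask which finite groups occur as symmetry groups.
The classical examples, reviewed in~\cite[Section~3]{RS19}, are found by imposing a large group, so that only a few couplings remain.
That method is of no help when the group is small compared with $N$.
Even the group $\{\pm I\}$, for $N\geq2$, was posed as an open problem in~\cite[Section~3]{RS19}.
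This case was solved recently by Beem~\cite{B26}, who constructed many examples with $N=22001$.
His potentials come from equiangular tight frames, which reduce the equation, through two loops, to two couplings without any assumption of symmetry.
That work is the closest to ours.
We know of no earlier result for arbitrary finite groups, or for the group $\{\pm I\}$ and all large $N$.

We show that the presence of a central involution is the only restriction on a finite symmetry group.
The strategy is taken from the work of Aguiar, Dias and Soares~\cite{ADS20} on steady-state bifurcations in coupled cell networks.
They apply a Lyapunov--Schmidt reduction at an eigenvalue of high multiplicity and keep the leading polynomial part of the reduced map.
They then locate its zeros in subspaces that are invariant because of the network structure, and compare the number found with the B\'ezout bound.
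A rank condition turns these zeros into solutions of the full problem.
In our problem no network is given in advance.
Instead, the networks appear as the real roots of one part of the reduced system, and the other part is a coupled cell system on the chosen network.

\subsection*{Further motivation}
Fixed points describe universality classes of continuous phase transitions, and their classification has traditionally been organized by symmetry.
See Br\'ezin, Le~Guillou and Zinn-Justin~\cite{BLZ74} for the general model, and Toledano, Michel, Toledano and Br\'ezin~\cite{TMTB85} for $N=4$.
Numerical searches with no imposed symmetry were carried out for small $N$ by Osborn and Stergiou~\cite{OS21} and by Hogervorst and Toldo~\cite{HT21}.
Our result shows that a classification valid for all $N$ has to include every finite group whose centre has even order.

Higher loops raise a second issue.
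They respect a subspace of couplings defined by a symmetry, but they need not respect a subspace that is invariant for another reason.
So, to continue a fixed point with little symmetry beyond the lowest orders, we control its stability matrix on the space of all quartic couplings.

\subsection*{Details on the main results}
We start from $N$ decoupled Ising models.
Their stability matrix has zero modes that do not come from rotations, see~\cite[Section~2]{OS21}.
These modes change the angles between the Ising directions.
We add the square of a quadratic form with weights $v_1,\dots,v_N$.
For equal weights, this is the large-$N$ description of the cubic fixed point due to Aharony~\cite{A73} and Emery~\cite{E75}.
We use weights of both signs.

In Theorem~\ref{thm:LS} we reduce the fixed point equation, with estimates uniform in $N$, to a polynomial system for the weights and for rescaled cosines $g_{ij}$ of the angles.
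The equation for the pair $i,j$ is
\[
g_{ij}\,(g_{ij}^2+3v_iv_j)=0 .
\]
Each pair with weights of opposite signs thus has three real choices: no edge, a positive edge or a negative edge.
In Theorem~\ref{thm:network} we prove that every large signed bipartite network satisfying three conditions on its adjacency matrix gives a nondegenerate fixed point, whose symmetry group is the automorphism group of the network.

The main result is Theorem~\ref{thm:main}.
Given a finite group $\Gamma$ with a central involution, and any sufficiently large $n$, it provides at least $2^n$ inequivalent fixed points with $N=n|\Gamma|/2$ fields and symmetry group $\Gamma$.
All of them are fully interacting and nondegenerate.
No equiangular frames and no machine computations are used.

\subsection*{Organization of the paper}
Section~\ref{sec:back} contains the definitions and two elementary analytic lemmas.
The reduction is carried out in Section~\ref{sec:general}.
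In Section~\ref{sec:networks} we solve the reduced system on bipartite networks and determine the symmetries of the resulting fixed points.
In Section~\ref{sec:case} we build networks with a prescribed group and deduce the classification.

\section{Fixed points and signed networks}\label{sec:back}

\subsection{One-loop fixed points}

Let $\cP$ be the space of real homogeneous quartic polynomials on $\R^N$.
We identify $V\in\cP$ with the symmetric tensor $\lambda_{ijkl}=\partial_i\partial_j\partial_k\partial_lV$, and we write $V''$ for the Hessian matrix of $V$.
After the usual rescaling of the couplings, the one-loop beta function is
\[
\beta(V)=\tfrac12\tr(V''V'')-V .
\]
In tensor form, summing over repeated indices,
\begin{equation}\label{eq:tensor}
\beta_{ijkl}=\lambda_{ijab}\lambda_{abkl}+\lambda_{ikab}\lambda_{abjl}+\lambda_{ilab}\lambda_{abjk}-\lambda_{ijkl}.
\end{equation}
The map $\beta$ is $O(N)$-equivariant.
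It is the gradient of $\lambda_{ijkl}\lambda_{klab}\lambda_{abij}-\frac12\lambda_{ijkl}\lambda_{ijkl}$ for the Euclidean inner product of tensors, see Wallace and Zia~\cite{WZ74}.
Hence $D\beta(V)$ is self-adjoint.

\begin{Def}
A {\it fixed point} is a polynomial $V\in\cP$ with $\beta(V)=0$.
Two fixed points are {\it equivalent} if they lie on the same $O(N)$-orbit.\\
(i) The {\it symmetry group} of $V$ is $\Sigma(V)=\{T\in O(N): V\circ T=V\}$.\\
(ii) $V$ is {\it fully interacting} if it is not the sum of two polynomials defined on nonzero, mutually orthogonal, complementary subspaces.\\
(iii) $V$ is {\it nondegenerate} if $\ker D\beta(V)$ is the tangent space to its $O(N)$-orbit.
\hfill$\Diamond$
\end{Def}

By equivariance, the tangent space in (iii) is always contained in the kernel.

\begin{exam}\label{ex:ising}
The {\it decoupled Ising fixed point} is $V_0(y)=\frac1{72}\sum_iy_i^4$.
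Its linearization is
\[
LU:=D\beta(V_0)U=\tfrac16\sum_iy_i^2\,\partial_i^2U-U .
\]
Every monomial is an eigenvector, see Table~\ref{tab:eig}.
The kernel has dimension $N(N-1)$, twice the dimension of the orbit.
We denote by $\pi$ the projection that keeps the monomials $y_i^3y_j$, $i\neq j$, and deletes the others.
\hfill$\Diamond$
\end{exam}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Monomial & $y_i^4$ & $y_i^3y_j$ & $y_i^2y_j^2$ & $y_i^2y_jy_k$ & $y_iy_jy_ky_l$\\
\hline
Eigenvalue of $L$ & $1$ & $0$ & $-1/3$ & $-2/3$ & $-1$\\
\hline
\end{tabular}
\medskip
\caption{Eigenvalues at the decoupled Ising fixed point. The indices in each monomial are distinct.}
\label{tab:eig}
\end{table}

\subsection{Higher loops}

With higher loops included, the rescaled beta function is a formal series $\beta_\varepsilon=\beta+\varepsilon\beta_2+\varepsilon^2\beta_3+\cdots$, where each $\beta_j:\cP\to\cP$ is an $O(N)$-equivariant polynomial map.
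Motion along an $O(N)$-orbit is a change of basis of the fields.
So the condition that does not depend on that basis is that $\beta_\varepsilon(V)$ be tangent to the orbit of $V$, see Fortin, Grinstein and Stergiou~\cite{FGS13}.
We then call $V$ a {\it fixed point modulo rotations}.
The next statement is standard.

\begin{prop}\label{prop:loops}
Let $V$ be a nondegenerate fixed point with finite symmetry group, and truncate $\beta_\varepsilon$ at any order.
For small $\varepsilon$ there is an analytic family $V(\varepsilon)$ of fixed points modulo rotations with $V(0)=V$ and $\Sigma(V(\varepsilon))=\Sigma(V)$.
For the untruncated series, $V(\varepsilon)$ exists as a formal power series.
\end{prop}

\begin{proof}
Let $\mathcal T$ be the tangent space to the orbit of $V$.
Consider the equation
\[
\beta_\varepsilon(V+U)=\Omega\cdot(V+U),\qquad (U,\Omega)\in\mathcal T^\perp\times\mathfrak{so}(N).
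\]
The map $D\beta(V)$ is an automorphism of $\mathcal T^\perp$, and $\Omega\mapsto\Omega\cdot V$ is an isomorphism onto $\mathcal T$.
So the Implicit Function Theorem applies, in both its analytic and its formal version.
By uniqueness, $\Sigma(V)$ fixes the solution.
The isotropy group of a point near $V$ is conjugate to a subgroup of $\Sigma(V)$, see Bredon~\cite[Chapter~II, Section~5]{Br72}, so there are no other symmetries.
\end{proof}

\subsection{Signed networks}

\begin{Def}
A {\it signed network} $\cN$ with $N$ cells is a symmetric $N\times N$ matrix $B$ with zero diagonal and entries in $\{0,\pm1\}$.
Its {\it underlying graph} has adjacency matrix $A=(|B_{ij}|)$.
An {\it isomorphism} from $B$ to $B'$ is a signed permutation matrix $P$ with $PBP^T=B'$.
The group of automorphisms is denoted by $\Aut(\cN)$.
\hfill$\Diamond$
\end{Def}

Isomorphisms preserve the product of the signs around each cycle.
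If the underlying graph is connected, then the only diagonal automorphisms are $\pm I$.

\begin{exam}
Let $P$ send $e_1\mapsto e_2\mapsto e_3\mapsto e_4\mapsto-e_1$.
Then $B=P+P^T$ is a square with one negative edge, and $P$ is an automorphism with $P^4=-I$.
So $\{\pm I\}$ need not be a direct factor of $\Aut(\cN)$.
\hfill$\Diamond$
\end{exam}

\subsection{Estimates independent of the number of fields}

For vectors, $|\cdot|$ is the Euclidean norm and $|\cdot|_\infty$ is the maximum norm.
Products of vectors are taken componentwise, $\one=(1,\dots,1)$ and $\av{v}=\frac1N\sum_iv_i$.

Let $T$ be a real or complex tensor of order at least two.
Fix the value of one index and sum the absolute values of the entries over the other indices.
We define $\|T\|$ to be the largest sum obtained in this way.
For a matrix this is the largest absolute row or column sum.
For a quadratic or quartic form we use the norm of its tensor of derivatives.
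Note that the norm of $\sum_{i\neq j}M_{ij}y_i^3y_j$ lies between $6\|M\|$ and $24\|M\|$ when $M$ has zero diagonal, and that $L^{-1}$ has norm at most $3$ on $\ker\pi$.

\begin{lemma}\label{lem:norm}
{\rm(i)} Contract some pairs of indices of tensors $T_1,\dots,T_r$, so that the pattern of contractions is connected and at least two indices remain. The result has norm at most $\|T_1\|\cdots\|T_r\|$.\\
{\rm(ii)} For a matrix $M$ we have $|\tr M|\leq N\|M\|$. There is an absolute constant $c$ such that, for quadratic forms $q,q'$,
\[
\|qq'\|\leq cN\|q\|\|q'\|,\qquad \|\pi(qq')\|\leq c\|q\|\|q'\| .
\]
{\rm(iii)} If $T$ has order $r$, then $|T(x_1,\dots,x_r)|\leq\|T\|\,|x_1|\cdots|x_r|$.
\end{lemma}

\begin{proof}
(i) Contract one index of $T$ with one index of $T'$, and fix a free index, say of $T$.
Summing first over the free indices of $T'$ gives the bound $\|T\|\|T'\|$.
Contracting two indices of one tensor does not increase the norm.
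Now perform the contractions along a spanning tree first, and the remaining ones afterwards.\\
(ii) The absolute values of all the entries of a matrix $M$ add up to at most $N\|M\|$.
This gives the first two bounds.
If $Q,Q'$ are the Hessians of $q,q'$, then the coefficient of $y_i^3y_j$ in $qq'$ is $\frac12(Q_{ii}Q'_{ij}+Q'_{ii}Q_{ij})$, which gives the third.\\
(iii) H\"older's inequality with weights $|T_{i_1\dots i_r}|$ gives the bound with $\ell^r$ norms, and these are at most the Euclidean norms.
\end{proof}

\begin{lemma}\label{lem:ift}
For every $K\geq1$ there is $\delta\in(0,1)$ with the following property.
Let $F$ be a holomorphic map between finite-dimensional complex normed spaces, defined and bounded by $K$ on the unit ball about $x_0$.
Suppose that $\|DF(x_0)^{-1}\|\leq K$ and $\|F(x_0)\|\leq\delta/(2K)$.
Then $F$ has exactly one zero $x$ with $\|x-x_0\|\leq\delta$.
Moreover, $\|x-x_0\|\leq2K\|F(x_0)\|$ and $DF(x)$ is invertible.
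\end{lemma}

\begin{proof}
By Cauchy's estimates we can choose $\delta$, depending only on $K$, such that $\|DF(x)-DF(x_0)\|\leq1/(2K)$ on the closed $\delta$-ball.
Then $x\mapsto x-DF(x_0)^{-1}F(x)$ maps this ball into itself and has Lipschitz constant at most $1/2$.
\end{proof}

By uniqueness, the zero is fixed by every isometry that fixes $x_0$ and preserves the zero set of $F$.
In particular, it is real when $F$ and $x_0$ are real.

\section{Fixed points built on decoupled Ising models: general results}\label{sec:general}

Throughout, $h=N^{-1/2}$.
We first split the fixed point equation into parts that can be expanded in $h$.
We then eliminate the noncritical variables.

\subsection{Splitting of the equation}

For a positive definite matrix $C$, put
\[
\beta_C(V)=\tfrac12\tr(CV''CV'')-V,\qquad \widetilde V(\phi)=V(C^{1/2}\phi).
\]
By the chain rule,
\begin{equation}\label{eq:change}
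\beta(\widetilde V)(\phi)=\beta_C(V)(C^{1/2}\phi).
\end{equation}
So we may solve $\beta_C(V)=0$ in the coordinates $y=C^{1/2}\phi$, with $C$ as an unknown.

The {\it critical variables} are $\xi=(g,v,\mu)$, where $g$ is a symmetric matrix with zero diagonal, $v$ is a vector and $\mu$ is a scalar.
We put $\|\xi\|=\max(\|g\|,|v|_\infty,|\mu|)$.
The {\it auxiliary variables} are a quartic $Z\in\ker\pi$ and a symmetric matrix $R$ with zero diagonal.
Set
\begin{equation}\label{eq:ansatz}
\begin{gathered}
C=I+hg,\qquad S=h\diag(v)+h^3R,\qquad \sigma=\tfrac12y^TSy,\\
W=V_0+h^2Z,\qquad V=W+\tfrac12\sigma^2 .
\end{gathered}
\end{equation}
Since $V''=W''+\sigma S+(Sy)(Sy)^T$, expanding the trace gives the identity
\begin{equation}\label{eq:split}
\beta_C(V)=E_1+\sigma E_2+\tfrac12\sigma^2E_3,
\end{equation}
where the quartic $E_1$, the quadratic form $E_2$ and the scalar $E_3$ are
\begin{align*}
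E_1&=\tfrac12\tr(CW''CW'')-W+(CSy)^TW''(CSy)+\tfrac12(y^TSCSy)^2,\\
E_2&=\tr(CSCW'')+y^TSCSCSy+\left(2h^2\mu-\tfrac13\right)\sigma,\\
E_3&=\tr(CSCS)-\tfrac13-4h^2\mu .
\end{align*}

These expressions are polynomial in $(\xi,Z,R)$, and we allow complex values of the variables.
In the next lemma, $O(h^j)$ denotes a term whose norm is at most a constant times $h^j$ when the variables lie in a ball of given radius.
The constant depends on the radius but not on $N$.
Sums over $i\neq j$ run over ordered pairs.

\begin{lemma}\label{lem:expand}
We have
\begin{align}
h^{-2}(1-\pi)E_1&=LZ+\frac16\sum_iv_i^2y_i^4+\sum_{i\neq j}\Big(\frac{g_{ij}^2}{72}+\frac{v_i^2v_j^2}{2N}\Big)y_i^2y_j^2+O(h),\label{eq:e1}\\
h^{-3}\pi E_1&=\frac13\,\pi\sum_{i\neq j}g_{ij}\,y_i^2\,\partial_i\partial_jZ+\frac13\sum_{i\neq j}g_{ij}v_iv_j\,y_i^3y_j+O(h),\label{eq:e2}\\
h^{-3}E_2&=\sum_i\Big(\mu v_i+v_i^3+\frac16\sum_jg_{ij}^2v_j\Big)y_i^2+\sum_jv_j\partial_j^2Z-\frac16y^TRy+O(h),\label{eq:e3}\\
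E_3&=\av{v^2}-\tfrac13+O(h).\label{eq:e4}
\end{align}
\end{lemma}

\begin{proof}
Write $D=\diag(v)$ and recall that $V_0''=\frac16\diag(y_i^2)$.
Unless stated otherwise, the remainders are bounded by Lemma~\ref{lem:norm}(i).
Since $C_{ii}=1$,
\[
\tfrac12\tr(CW''CW'')-W=\frac{h^2}{72}\sum_{i\neq j}g_{ij}^2y_i^2y_j^2+h^2LZ+\frac{h^3}3\sum_{i\neq j}g_{ij}y_i^2\partial_i\partial_jZ+O(h^4).
\]
Since $CS=hD+h^2gD+O(h^3)$,
\[
(CSy)^TW''(CSy)=\frac{h^2}6\sum_iv_i^2y_i^4+\frac{h^3}3\sum_{i\neq j}g_{ij}v_iv_jy_i^3y_j+O(h^4).
\]
We have $SCS=h^2D^2+O(h^3)$ and $Nh^2=1$.
So Lemma~\ref{lem:norm}(ii) gives
\[
\tfrac12(y^TSCSy)^2=\frac{h^2}{2N}\sum_{i\neq j}v_i^2v_j^2y_i^2y_j^2+O(h^3),\qquad \pi\big((y^TSCSy)^2\big)=O(h^4).
\]
Adding these expressions and using $\pi LZ=0$, we obtain (\ref{eq:e1}) and (\ref{eq:e2}).

The matrices $g$ and $R$ have zero diagonal.
Hence $(CSC)_{ii}=hv_i+h^3\sum_jg_{ij}^2v_j+O(h^4)$, and
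\[
\tr(CSCW'')=\frac16\sum_i\Big(hv_i+h^3\sum_jg_{ij}^2v_j\Big)y_i^2+h^3\sum_jv_j\partial_j^2Z+O(h^4).
\]
The other two terms of $E_2$ add up to
\[
h^3\sum_i(v_i^3+\mu v_i)y_i^2-\frac h6\sum_iv_iy_i^2-\frac{h^3}6y^TRy+O(h^4).
\]
The terms of order $h$ cancel, and (\ref{eq:e3}) follows.
Finally, $CSCS=h^2D^2+O(h^3)$, so its trace is $\av{v^2}+O(Nh^3)$.
This is (\ref{eq:e4}).
\end{proof}

\subsection{The reduced system}

\begin{Def}
The {\it reduced map} $\Phi=(\Phi^1,\Phi^2,\Phi^3)$, from the space of critical variables to itself, is
\begin{align*}
\Phi^1_{ij}&=g_{ij}\,(g_{ij}^2+3v_iv_j),\\
\Phi^2_i&=\mu v_i-v_i^3+\tfrac13\textstyle\sum_jg_{ij}^2v_j+6v_i^2\av{v^3},\\
\Phi^3&=\av{v^2}-\tfrac13 .\tag*{$\Diamond$}
\end{align*}
\end{Def}

We show that an approximate zero of $\Phi$ with a uniformly invertible derivative gives a fixed point.
The proof is a Lyapunov--Schmidt reduction, see Golubitsky and Schaeffer~\cite{GS85}.
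There are $N(N-1)$ equations in $\pi E_1=0$ and only half as many unknowns $g_{ij}$.
We solve half of these equations and deduce the others from rotation invariance.

\begin{thm}\label{thm:LS}
For every $K\geq1$ there is $N_0$ such that the following holds for $N\geq N_0$.
Let $\xi^0=(g^0,v^0,\mu^0)$ be real, with
\[
\|\xi^0\|\leq K,\qquad\|\Phi(\xi^0)\|\leq Kh,\qquad\|D\Phi(\xi^0)^{-1}\|\leq K .
\]
Then there are real $\xi=\xi^0+O(h)$, $Z=O(1)$ and $R=O(h)$, with constants depending only on $K$, such that the polynomial $\widetilde V$ defined by {\rm(\ref{eq:ansatz})} satisfies:\\
{\rm(a)} $\widetilde V$ is a fixed point.\\
{\rm(b)} $\dim\ker D\beta(\widetilde V)\leq N(N-1)/2$.\\
{\rm(c)} If $P$ is a signed permutation matrix with $Pg^0P^T=g^0$ and $P\diag(v^0)P^T=\pm\diag(v^0)$, then $P$ commutes with $C$ and belongs to $\Sigma(\widetilde V)$.
\end{thm}

\begin{proof}
(i) {\it The auxiliary variables.}
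Fix a complex $\xi$ with $\|\xi\|<K+2$.
Consider the equations for $(Z,R)$ which state that (\ref{eq:e1}) and the off-diagonal part of (\ref{eq:e3}) vanish.
Without the remainders, they are affine in $(Z,R)$.
Their linear part is block triangular and bounded, with diagonal blocks $Z\mapsto LZ$ and $R\mapsto-\frac16y^TRy$, so it has a bounded inverse.
By Table~\ref{tab:eig}, their solution is
\[
Z_\xi=-\frac16\sum_iv_i^2y_i^4+\sum_{i\neq j}z_{ij}\,y_i^2y_j^2,\qquad z_{ij}=\frac{g_{ij}^2}{24}+\frac{3v_i^2v_j^2}{2N},
\]
together with $R=0$, because $Z_\xi$ is even in each variable.
Note that $\|Z_\xi\|=O(1)$.
By Cauchy's estimates, the derivatives of the remainders are also $O(h)$.
So, for large $N$, Lemma~\ref{lem:ift} gives a locally unique regular solution $Z=Z_\xi+O(h)$, $R=O(h)$ of the exact equations.
It is holomorphic in $\xi$ by the Implicit Function Theorem.

(ii) {\it The critical variables.}
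We substitute this solution in the remaining equations.
For $i\neq j$ we have
\[
\partial_i\partial_jZ_\xi=8z_{ij}y_iy_j,\qquad \partial_j^2Z_\xi=-2v_j^2y_j^2+4\sum_{l\neq j}z_{lj}y_l^2 .
\]
Write $h^{-3}\pi E_1=\sum_{i\neq j}M_{ij}y_i^3y_j$.
By (\ref{eq:e2}), up to a matrix of norm $O(h)$,
\[
M_{ij}=\tfrac83g_{ij}z_{ij}+\tfrac13g_{ij}v_iv_j=\tfrac19\Phi^1_{ij}+\tfrac4Ng_{ij}v_i^2v_j^2 .
\]
Write $h^{-3}E_2=\sum_im_iy_i^2$.
By (\ref{eq:e3}), up to $O(h)$ in the maximum norm,
\[
m_i=\mu v_i+v_i^3+\tfrac16\sum_jg_{ij}^2v_j-2v_i^3+4\sum_{j\neq i}z_{ij}v_j=\Phi_i^2-\tfrac6Nv_i^5 .
\]
Thus the holomorphic map $\xi\mapsto\big(\frac92(M+M^T),\,m,\,E_3\big)$ equals $\Phi+O(h)$.
The map $\Phi$ is bounded on balls, uniformly in $N$.
So Cauchy's estimates and Lemma~\ref{lem:ift} give a regular zero $\xi=\xi^0+O(h)$.
This zero is real, and so are the corresponding $Z$ and $R$.
The matrix $C$ is positive definite for large $N$.

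(iii) {\it The remaining equations.}
At this point $E_2=0$, $E_3=0$ and, by (\ref{eq:split}),
\[
\beta_C(V)=E_1=\sum_{i\neq j}\Omega_{ij}y_i^3y_j
\]
with $\Omega=h^3M$ skew-symmetric.
We claim that $\Omega=0$.

It follows from (\ref{eq:tensor}) that $\beta_{iklm}\lambda_{jklm}$ is symmetric in $i,j$ for every symmetric tensor $\lambda$.
Indeed, it equals $3\lambda_{ikab}\lambda_{ablm}\lambda_{lmjk}-\lambda_{iklm}\lambda_{jklm}$.
We apply this to $\widetilde V$ and return to the coordinates $y$.
If $\beta_{iklm}$ and $\lambda_{jabc}$ now denote the tensors of $\beta_C(V)$ and $V$, then the matrix
\[
J_{ij}=\beta_{iklm}C_{ka}C_{lb}C_{mc}\lambda_{jabc}
\]
is symmetric.
If we replace $C$ by $I$ and $V$ by $V_0$ in this contraction, keeping $\beta_{iklm}$, we get $2\Omega^T$.
The terms containing $C-I$ or $h^2Z$ are $O(h)\|\Omega\|$.
The tensor of $\frac12\sigma^2$ is $S_{ja}S_{bc}+S_{jb}S_{ac}+S_{jc}S_{ab}$.
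In $J$, both factors $S$ are linked to $\beta$, so Lemma~\ref{lem:norm}(i) bounds their contribution by $O(h^2)\|\Omega\|$.
Taking skew-symmetric parts gives $\|\Omega\|\leq O(h)\|\Omega\|$.
So $\Omega=0$ for large $N$, and (a) follows from (\ref{eq:change}).

(iv) {\it The kernel.}
Let $\mathcal A\subset\cP$ consist of the quartics $\sum\Omega_{ij}y_i^3y_j$ with $\Omega$ skew-symmetric.
The zeros found in (i) and (ii) are regular.
Hence the map
\[
(\xi,Z,R)\longmapsto(E_1\bmod\mathcal A,\ E_2,\ E_3)
\]
has an invertible derivative at the solution.
In particular, there are variations with $\dot E_2=0$, $\dot E_3=0$ and $\dot E_1$ arbitrary modulo $\mathcal A$.
Since $E_2$ and $E_3$ vanish at the solution, (\ref{eq:split}) shows that the corresponding variation of $\beta_C(V)$ is $\dot E_1$.
Since $\beta_C(V)=0$, differentiating (\ref{eq:change}) shows that $\dot E_1\circ C^{1/2}$ belongs to the range of $D\beta(\widetilde V)$.
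So this range has codimension at most $\dim\mathcal A=N(N-1)/2$, which proves (b).

(v) {\it Symmetries.}
For $P$ as in (c), consider the substitution
\[
g\mapsto PgP^T,\qquad S\mapsto\pm PSP^T,\qquad Z\mapsto Z\circ P^T,\qquad\mu\mapsto\mu .
\]
It is an isometry and fixes $\xi^0$.
It sends $(E_1,E_2,E_3)$ to $(E_1\circ P^T,\pm E_2\circ P^T,E_3)$, so it preserves the equations solved in (i) and (ii).
It is also compatible with $\xi\mapsto Z_\xi$.
By uniqueness it fixes the solution.
Thus $PCP^T=C$ and $V\circ P=V$, which proves (c).
\end{proof}

\begin{exam}
Take $g^0=0$, $v^0=\one/\sqrt3$ and $\mu^0=-1/3$.
Then $\Phi(\xi^0)=0$.
With $Z=Z_{\xi^0}$ and $R=0$, formula (\ref{eq:ansatz}) gives
\[
V=\frac1{24N}\Big(\sum_iy_i^2\Big)^2+\Big(\frac1{72}-\frac1{18N}\Big)\sum_iy_i^4,
\]
up to errors $O(N^{-2})$ in the coefficients.
This is the cubic fixed point, see~\cite{OS21}.
\hfill$\Diamond$
\end{exam}

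\section{Fixed points for signed bipartite networks}\label{sec:networks}

\subsection{Synchrony and eigenvalue structure}

Fix a real vector $v$ with no zero entry, and suppose that $m$ unordered pairs satisfy $v_iv_j<0$.
For the other pairs, the only real root of $\Phi^1_{ij}$ is $g_{ij}=0$.
On the $m$ pairs, the system $\Phi^1=0$ attains its B\'ezout bound $3^m$ with real roots, namely
\begin{equation}\label{eq:roots}
g_{ij}=B_{ij}\sqrt{3|v_iv_j|},\qquad B_{ij}\in\{0,\pm1\}.
\end{equation}
These roots correspond to the signed networks whose edges join cells with weights of opposite signs.
With this choice, $\Phi^2=0$ becomes
\begin{equation}\label{eq:ccs}
v_i\Big(\mu-v_i^2-\sum_jA_{ij}v_j^2+6v_i\av{v^3}\Big)=0,\qquad i=1,\dots,N.
\end{equation}
This is the steady-state equation of a coupled cell system on the underlying graph, with an additional all-to-all input.
The signs of the edges do not appear in it, so they are free to be used for breaking symmetry.

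Let $\eta\in\{\pm1\}^N$ be the bipartition.
If the graph is $k$-regular, then the vectors that are constant on each of the two classes form a synchrony subspace, in the sense of Stewart, Golubitsky and Pivato~\cite{SGP03}, whether or not the graph has symmetries.
This subspace contains the solution $v=\eta/\sqrt3$, with $\mu=(k+1)/3$.
The transverse eigenvalues are proportional to $1+\alpha$, with $\alpha$ an eigenvalue of $A$.
The next assumptions make their nonvanishing quantitative.
They also allow a bounded defect of regularity, which we need in order to reach odd values of $N$.

\begin{asps}\label{asps}
The underlying graph of $\cN$ is connected and bipartite and, for a constant $K\geq1$:\\
{\bf 1.} There is an integer $1\leq k\leq K$ such that the degrees satisfy $\sum_i|\deg(i)-k|\leq K$.\\
{\bf 2.} The matrix $I+A$ is invertible and $\|(I+A)^{-1}\|\leq K$.\\
{\bf 3.} Every entry of $p=(I+A)^{-1}\one$ is at least $1/K$.
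\end{asps}

In this section all implied constants depend only on $K$.
We define $\xi^0=(g^0,v^0,\mu^0)$ by
\[
\mu^0=\frac{k+1}3,\qquad v_i^0=\eta_i\sqrt{\mu^0p_i},
\]
with $g^0$ given by (\ref{eq:roots}).

\begin{prop}\label{prop:regular}
Under Assumptions~\ref{asps}, and for $N$ large in terms of $K$, we have $\|\xi^0\|=O(1)$, $\|\Phi(\xi^0)\|=O(1/N)$ and $\|D\Phi(\xi^0)^{-1}\|=O(1)$.
\end{prop}

\begin{proof}
We omit the superscript $0$.
The degrees are at most $2K$.
The numbers $|v_i|$, and the numbers $|g_{ij}|$ on the edges, lie between two positive constants.
So $\|\xi\|=O(1)$.

By the first assumption, the vectors
\begin{equation}\label{eq:almost}
(I+A)\one-(k+1)\one,\qquad (I+A)\eta-(1-k)\eta
\end{equation}
have $\ell^1$ norm at most $K$.
Applying $(I+A)^{-1}$ to the first one, we get $\sum_i|1-(k+1)p_i|\leq K^2$.
Every edge has one end in each class, so $\sum_i\eta_i\deg(i)=0$.
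It follows that
\begin{equation}\label{eq:means}
\sum_i|v_i-\eta_i/\sqrt3|=O(1),\qquad \av\eta=O(1/N).
\end{equation}
Hence $\av v$, $\av{v^3}$ and $\av{v^2}-\frac13$ are $O(1/N)$.
By construction, $\Phi^1(\xi)=0$ and
\begin{equation}\label{eq:balance}
v_i^2+\sum_jA_{ij}v_j^2=\mu .
\end{equation}
So (\ref{eq:ccs}) gives $\|\Phi(\xi)\|=O(1/N)$.

Now suppose that $D\Phi(\xi)(\dot g,\dot v,\dot\mu)$ has norm at most $1$.
It suffices to prove that $(\dot g,\dot v,\dot\mu)$ is bounded.
Put $w_i=v_i\dot v_i$ and $\kappa=1+|w|_\infty/N$.
The variation of $\Phi^1_{ij}$ is
\[
3v_iv_j\dot g_{ij}\quad\text{if }A_{ij}=0,\qquad\quad g_{ij}\big(2g_{ij}\dot g_{ij}+3\dot v_iv_j+3v_i\dot v_j\big)\quad\text{if }A_{ij}=1 .
\]
Since the degrees are bounded, $\|\dot g\|=O(1+|w|_\infty)$.
Moreover, on the edges, $2g_{ij}\dot g_{ij}=-3(\dot v_iv_j+v_i\dot v_j)+O(1)$.
We substitute this in the variation of $\Phi^2_i$, use (\ref{eq:balance}) and $\av{v^3}=O(1/N)$, and divide by $v_i$.
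The result is
\begin{equation}\label{eq:lin}
2(I+A)w=\dot\mu\,\one+18\av{vw}\,v+O(\kappa)
\end{equation}
in the maximum norm.
The variation of $\Phi^3$ gives $\av w=O(1)$.

Averaging (\ref{eq:lin}), and using (\ref{eq:almost}), (\ref{eq:means}) and the symmetry of $A$, we obtain $\dot\mu=O(\kappa)$.
Multiplying (\ref{eq:lin}) by $\eta$ and averaging, we obtain
\[
2(1-k)\av{\eta w}=6\av{\eta w}+O(\kappa).
\]
So $\av{\eta w}=O(\kappa)$, and then $\av{vw}=O(\kappa)$ by (\ref{eq:means}).
The second assumption and (\ref{eq:lin}) now give $|w|_\infty=O(\kappa)$.
For large $N$ this implies $|w|_\infty=O(1)$, and the bounds for $\dot v$, $\dot\mu$ and $\dot g$ follow.
\end{proof}

We denote by $V_{\cN}$ the fixed point $\widetilde V$ that Theorem~\ref{thm:LS} associates with $\xi^0$.

\subsection{Symmetry groups}

We still have to exclude symmetries that are not automorphisms of $\cN$.
For this we recover the network from the potential, using the solutions of
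\begin{equation}\label{eq:axes}
\phi=18\,\nabla V_{\cN}(\phi).
\end{equation}
For the decoupled Ising model, the solutions of this equation are the $3^N$ vectors with entries in $\{0,\pm1\}$.
We show that the shortest nonzero ones persist, and that their inner products determine $B$.

\begin{thm}\label{thm:network}
For every $K$ there is $N_0$ such that the following holds for all signed networks $\cN,\cN'$ with $N\geq N_0$ cells that satisfy Assumptions~\ref{asps} with constant $K$.\\
{\rm(i)} If $V_{\cN}$ and $V_{\cN'}$ are equivalent, then $\cN$ and $\cN'$ are isomorphic.\\
{\rm(ii)} $\Sigma(V_{\cN})=\Aut(\cN)$.\\
{\rm(iii)} $V_{\cN}$ is nondegenerate and fully interacting.
\end{thm}

\begin{proof}
Let $\mathcal U$ be the set of real solutions of (\ref{eq:axes}) with $0<|\phi|^2\leq3/2$.
In the coordinates $y=C^{1/2}\phi$, the equation reads
\[
\Theta(y):=y-C\big(y^3+\rho(y)\big)=0,\qquad \rho=18\,\nabla\big(h^2Z+\tfrac12\sigma^2\big).
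\]
We apply Lemma~\ref{lem:norm}(iii) to $Z$ and, separately, to $S$.
This gives $|\rho(y)|\leq O(h^2)|y|^3$, also for complex $y$.
Likewise, $C=I+O(h)$ in the Euclidean operator norm.

Since $g_{ii}=0$, we have $(Ce_i)^3=e_i+O(h^3)$.
Hence, in Euclidean norms,
\[
\Theta(Ce_i)=O(h^2),\qquad D\Theta(Ce_i)=I-3e_ie_i^T+O(h).
\]
By Lemma~\ref{lem:ift}, there is a unique zero $u_i$ in a ball of fixed radius about $Ce_i$.
It is real, and $u_i=Ce_i+O(h^2)$.

Conversely, let $y$ correspond to a point of $\mathcal U$.
Then $|y|^2\leq\frac32+O(h)$.
The equation gives $|y|\leq(1+O(h))|y|^3$, so $|y|\geq1-O(h)$.
It also gives $|y-y^3|=O(h)$.
For real $t$, the distance from $t$ to $\{0,\pm1\}$ is at most $\frac43|t-t^3|$.
So $y$ is at distance $O(h)$ from a vector with entries in $\{0,\pm1\}$.
By the bounds on $|y|$, that vector is $\pm e_i$ for some $i$, and therefore $y=\pm u_i$.

We conclude that $\mathcal U=\{\pm a_1,\dots,\pm a_N\}$, where $a_i=C^{-1/2}u_i$ and
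\begin{equation}\label{eq:gram}
a_i\cdot a_j=C_{ij}+O(h^2)=\delta_{ij}+hg^0_{ij}+O(h^2).
\end{equation}
The matrix with columns $u_i$ differs from $C$ by $O(h^2\sqrt N)=O(h)$ in the Frobenius norm.
So $a_1,\dots,a_N$ is a basis of $\R^N$.

(i) An orthogonal map $T$ that carries $V_{\cN}$ to $V_{\cN'}$ carries $\mathcal U$ to the corresponding set $\mathcal U'$.
Thus $Ta_i=s_ia'_{\tau(i)}$ for a permutation $\tau$ and signs $s_i$.
Define $P$ by $Pe_i=s_ie_{\tau(i)}$.
The entry $g^0_{ij}$ vanishes off the edges, and on an edge it has sign $B_{ij}$ and is bounded away from zero.
Since $T$ preserves inner products, (\ref{eq:gram}) gives $PBP^T=B'$ for large $N$.

(ii) An automorphism $P$ of $\cN$ permutes the cells in a way that fixes $p$ and, by connectedness, sends $\eta$ to $\pm\eta$.
So $P\in\Sigma(V_{\cN})$ by Theorem~\ref{thm:LS}(c).
Conversely, let $T\in\Sigma(V_{\cN})$, and let $P\in\Aut(\cN)$ be the matrix constructed in (i).
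The vector $Pa_i$ belongs to $\mathcal U$ and is at distance $O(h)$ from $s_ie_{\tau(i)}$.
Hence $Pa_i=s_ia_{\tau(i)}=Ta_i$ for all $i$, and $T=P$.

(iii) By (ii) the symmetry group is finite, so the orbit has dimension $N(N-1)/2$.
Nondegeneracy now follows from Theorem~\ref{thm:LS}(b).
Suppose that $V_{\cN}$ is a sum of polynomials on two complementary orthogonal subspaces.
Then both components of $a_i$ solve (\ref{eq:axes}), so each of them is zero or belongs to $\mathcal U$.
All the points of $\mathcal U$ have squared length $1+O(h^2)$, so one component is zero.
By (\ref{eq:gram}), adjacent cells give vectors that are not orthogonal, and hence lie in the same subspace.
The graph is connected and the $a_i$ span $\R^N$, so the other subspace is zero.
\end{proof}

\section{Case study: networks with a prescribed finite group}\label{sec:case}

Let $\Gamma$ be a finite group with a central involution $z$.
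Put $Q=\Gamma/\langle z\rangle$ and $d=|Q|$.
We construct signed networks with automorphism group $\Gamma$ that satisfy Assumptions~\ref{asps}.
Encoding a group in a graph by means of markers goes back to Frucht~\cite{F39}, and the covering graph used below is a voltage construction, see Gross and Tucker~\cite{GT87}.
The extra requirement here is a bound on $(I+A)^{-1}$ that does not depend on the size.
We obtain it by taking a product with a graph that has no small eigenvalues.

\subsection{The networks}\label{sec:construction}

{\it The first factor.}
Let $X$ be the point-line incidence graph of the projective plane over the field with $49$ elements.
It is connected, bipartite and $50$-regular, with $b=4902$ vertices.
It has no $4$-cycles, and every edge lies on a $6$-cycle.
The incidence matrix times its transpose is $49I$ plus the all-ones matrix.
So the eigenvalues of $X$ are $\pm50$ and $\pm7$.

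{\it The second factor.}
Let $m$ be large.
Choose elements $r_t\in\Gamma$, for $t\in\Z_{2m}$, whose images $\bar r_t$ exhaust $Q$.
The graph $Y$ has vertex set $\Z_{2m}\times Q$ and edges
\[
(t,q)\sim(t+1,q),\qquad (t,q)\sim(t+3,q\bar r_t).
\]
It is connected, bipartite and $4$-regular.
We call $\{t\}\times Q$ the {\it layer} $t$.

Let $E$ be the quotient of the group algebra $\R[\Gamma]$ by the relation $z=-1$.
A set of representatives of $Q$ is a basis of $E$.
In this basis, left and right multiplications by elements of $\Gamma$ are signed permutation matrices.
We give signs to the edges of $Y$ by using the identity of $E$ as the block from layer $t$ to layer $t+1$, and right multiplication by $r_t$ as the block from layer $t$ to layer $t+3$.
The opposite blocks are the transposes.
Left multiplication commutes with all these blocks.
So $\Gamma$ acts faithfully by automorphisms, and $z$ acts as $-I$.

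{\it The product.}
The Cartesian product $X\,\square\,Y$ is connected, bipartite and $54$-regular.
Its {\it inner edges} are the edges of the copies $X\times\{w\}$.
Its {\it outer edges} join $(x,w)$ to $(x,w')$ for $w\sim w'$, and they inherit their signs from $Y$.

{\it The markers.}
Enumerate the vertices of $X$ as $x^1,\dots,x^b$, and fix an integer $\ell$ with $b\leq\ell<3b$.
We label some of the layers by vertices of $X$, according to three rules:
\begin{itemize}
\item for $j<b$, the label $x^j$ is used exactly $j$ times, and $x^b$ is used $\ell$ times;
\item layer $0$ has the label $x^1$;
\item the layers $-3,\dots,4$ have eight distinct labels.
\end{itemize}
The number of labelled layers is $s=b(b-1)/2+\ell$.
A vertex $(x,w)$ is {\it marked} if $x$ is the label of the layer of $w$.
Each copy of $X$ contains at most one marked vertex.
We replace every marked vertex by two nonadjacent {\it twins}, called the first and the second.
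Two cells are joined exactly when the vertices they come from were joined.
The resulting graph has $N=dn$ cells, where
\begin{equation}\label{eq:n}
n=2mb+s .
\end{equation}
Since $\ell$ takes $2b$ consecutive values, every sufficiently large integer $n$ has this form.

{\it The signs of the inner edges.}
These signs will be the same in all the copies of $X$ over a given layer.
Over a layer with label $x$, choose a neighbour $x'$ of $x$ in $X$.
The edge from the second twin of $x$ to $x'$ is negative, and all the other inner edges are positive.
Over an unlabelled layer, the edges of a fixed spanning tree of $X$ are positive, and the remaining $24b+1$ edges have arbitrary signs.
We call these the {\it free signs}.

Each choice of the free signs defines a signed network on which $\Gamma$ acts faithfully by automorphisms.

\begin{prop}\label{prop:admissible}
These networks satisfy Assumptions~\ref{asps}, with a constant $K$ that depends only on $d$.
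\end{prop}

\begin{proof}
The graph is connected and bipartite.
It comes from a $54$-regular graph by doubling $ds$ vertices, and $s$ is bounded.
This gives the first assumption, with $k=54$.

Suppose that $(I+A)u=f$.
For twins $i,i'$ we have $u_i-u_{i'}=f_i-f_{i'}$.
Define functions $U$ and $F$ on $X\,\square\,Y$ by summing $u$, and averaging $f$, over each pair of twins, and keeping the other values.
Then
\[
(\Lambda+A_X\otimes I+I\otimes A_Y)\,U=F,
\]
where $\Lambda$ is diagonal, with entry $1/2$ at the marked vertices and $1$ elsewhere.
Put $|U|_*=\max_w|U(\cdot,w)|$.
In this norm, $A_X\otimes I$ expands by a factor of at least $7$, while $I\otimes A_Y$ and $\Lambda$ have norms at most $4$ and $1$.
Therefore
\begin{equation}\label{eq:gap}
|(\Lambda+A_X\otimes I+I\otimes A_Y)\,U|_*\geq2|U|_*\quad\text{for every }U .
\end{equation}
It follows that $|u|_\infty\leq(1+\sqrt b)|f|_\infty$.
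As $I+A$ is symmetric, this proves the second assumption.

Now take $f=\one$.
The operator in (\ref{eq:gap}) sends $U-\frac1{55}\one$ to $\frac1{110}$ times the indicator function of the marked vertices.
That indicator function has norm $|\cdot|_*$ equal to $1$.
So every entry of $U$ is at least $\frac1{55}-\frac1{220}=\frac3{220}$.
Twins have equal values of $u$, so every entry of $u$ is at least $\frac3{440}$.
This proves the third assumption.
\end{proof}

\begin{prop}\label{prop:aut}
Each of these networks has automorphism group $\Gamma$.
Different choices of the free signs give nonisomorphic networks.
\end{prop}

\begin{proof}
Let $P$ be an isomorphism between the networks given by two choices of the free signs, possibly equal.
It induces an automorphism of their common underlying graph.

Distinct vertices of $X\,\square\,Y$ have distinct neighbourhoods.
So the twins are the only pairs of cells with equal neighbourhoods, and $P$ induces an automorphism of $X\,\square\,Y$ that preserves the set of marked vertices.
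In the product, an inner edge lies on exactly four $4$-cycles, and an outer edge lies on at least fifty.
Thus both types of edge are preserved.
Since $X$ and $Y$ are connected, the automorphism has the form $(x,w)\mapsto(\alpha(x),\theta(w))$, where $\alpha$ and $\theta$ are automorphisms of $X$ and $Y$.

The number of marked vertices with first coordinate $x$ is different for different $x$.
So $\alpha$ is the identity and $\theta$ preserves labels.
In particular, $\theta$ preserves layer $0$.
The neighbours of layer $t$ form the layers $t\pm1$ and $t\pm3$.
Using this for $t=0$ and then for $t=1$, together with the distinct labels, we see that $\theta$ preserves each of the layers $-3,\dots,4$.
If it preserves the layers $t-5,\dots,t$, then it preserves layer $t+1$, which consists of the remaining neighbours of layer $t-2$.
Hence it preserves every layer.

The edges of the first kind in $Y$ now give $\theta(t,q)=(t,\theta_0(q))$ for a single permutation $\theta_0$ of $Q$.
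The edges of the second kind give $\theta_0(q\bar r_t)=\theta_0(q)\bar r_t$ for all $t$.
So $\theta_0$ is left multiplication by $\theta_0(1)$.
After composing $P$ with an element of $\Gamma$, we may assume that $\theta$ is the identity.

Then every cell that is not a twin is fixed.
In a copy of $X$ with label $x$, take a $6$-cycle through the edge $xx'$.
In both networks it is positive when it passes through the first twin, and negative when it passes through the second.
So the twins are fixed as well, and $P$ is diagonal.
In a copy of $X$ over an unlabelled layer, the spanning tree is positive in both networks.
So the diagonal of $P$ is constant on that copy, and the free signs agree.
The two networks therefore coincide and, by connectedness, $P=\pm I$, which belongs to $\Gamma$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $\Gamma$ be a finite group.\\
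{\rm(i)} $\Gamma$ is isomorphic to the symmetry group of a fixed point, for some $N\geq1$, if and only if it has a central involution.\\
{\rm(ii)} Let $z$ be a central involution of $\Gamma$.
For every sufficiently large $n$, there are at least $2^n$ pairwise inequivalent fixed points with $N=n|\Gamma|/2$ fields whose symmetry group is isomorphic to $\Gamma$, with $z$ corresponding to $-I$.
They are fully interacting and nondegenerate.
Each of them continues, as a fixed point modulo rotations with the same symmetry group, to every loop order.\\
{\rm(iii)} For every sufficiently large $N$, there are at least $2^N$ pairwise inequivalent, fully interacting, nondegenerate fixed points with symmetry group $\{\pm I\}$.
\end{thm}

\begin{proof}
We start with (ii).
Write $n$ in the form (\ref{eq:n}) and take the networks of Section~\ref{sec:construction}.
By Proposition~\ref{prop:admissible}, they satisfy Assumptions~\ref{asps} with a constant independent of $n$.
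So Theorem~\ref{thm:network} applies when $n$ is large.
Together with Proposition~\ref{prop:aut}, it shows that the fixed points $V_{\cN}$ are fully interacting, nondegenerate and pairwise inequivalent, and that their symmetry group is $\Gamma$.
The number of free signs is $(24b+1)(2m-s)$.
Since $s$ is bounded, this exceeds $n=2mb+s$ for large $n$.
The continuation is given by Proposition~\ref{prop:loops}.

Statement (iii) is the case $\Gamma=\Z_2$.
In (i), sufficiency follows from (ii), and necessity holds because $-I$ preserves every quartic form.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} includes groups in which $z$ is a square, such as $\Z_4$ and the quaternion group.
These cannot act as symmetries of a system of nonorthogonal equiangular lines with $z$ acting as $-I$.
Indeed, an orthogonal map whose square is $-I$ sends every line to an orthogonal line.
\hfill$\Diamond$
\end{rem}

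\section{Conclusions}

We have determined which abstract finite groups are symmetry groups of real fixed points in the $4-\varepsilon$ expansion: they are the groups whose centre has even order.
The source of this flexibility is the reduced system.
Its edge equations allow any signed bipartite network, and its cell equations see only the underlying graph.
Existence and nondegeneracy are then controlled by the adjacency matrix, while the symmetry can be adjusted separately.

Our threshold for $N$ is large and we have not made it explicit.
The least $N\geq2$ with a fixed point whose symmetry group is $\{\pm I\}$ is not determined here.
We also leave open which linear representations of a given finite group occur, and which compact groups of positive dimension occur.
The statements about higher loops are perturbative, and we make no claim about $\varepsilon=1$.

\end{document}
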